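\documentclass[aps,prd,onecolumn,amsmath,amssymb,floatfix,nofootinbib]{revtex4-2}
\usepackage{bm}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Two-body bounds on the complete mass spectrum of $\Omega_{ccb}$ and $\Omega_{cbb}$ baryons beyond the quark--diquark approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We replace the quark--diquark approximation for triply heavy baryons by a two-body reduction whose error has a known sign. For arbitrary quark masses and confining pair potentials, we prove that the three-quark partition function is at most a product of powers of three two-body partition functions, at every temperature. Similar inequalities hold for the propagator and for the $L=0$ tower alone. These results extend the optimized Hall--Post bound from the ground state to the complete spectrum, and they are exact for equal masses with harmonic forces. The point-like diquark model is a limiting case. Each of its clusterings underestimates the ground-state mass, and for a Cornell potential the clustering with a charm spectator is always the closest. With the parameters of \c{C}ak{\i}r and Mutuk, the exact three-body ground states lie in $8.112$--$8.133$~GeV for $\Omega_{ccb}$ and $10.963$--$10.984$~GeV for $\Omega_{cbb}$, about $80$--$300$~MeV above their values. We also bound the lowest $P$ levels from both sides. Anchoring to the measured quarkonium masses gives spin-averaged masses of $8.016$--$8.041$~GeV and $11.222$--$11.248$~GeV, close to the lattice QCD results.
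\end{abstract}

\maketitle

\section{Introduction}

Baryons made of three heavy quarks are the three-body counterparts of quarkonia. They contain no light valence quarks, so a potential fitted to mesons should predict their spectrum. None has been observed, and searches must rely on calculated masses.

The $\Omega_{ccb}$ and $\Omega_{cbb}$ have been studied in lattice QCD~\cite{Brown,Mathur}, in three-body quark models~\cite{SB,Chen}, and in quark--diquark models~\cite{Faustov,CM,Bokade,YuGuo}. \c{C}ak{\i}r and Mutuk~\cite{CM} fitted a Cornell potential to the $B_c$ spectrum and computed the $S$- and $P$-wave towers for every diquark clustering. They took the spread among clusterings, $124$ and $208$~MeV, as the uncertainty of the method. The actual error of such reductions has mostly been tested numerically. A point-like diquark is known to overbind~\cite{RVV18}. A finite size helps, but the best of the three prescriptions tested in Ref.~\cite{Tourbez} still misses the three-body $bbb$ ground state by $160$~MeV.

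Hall--Post inequalities~\cite{HP} are two-body reductions with a guaranteed sign. Their optimized form for unequal masses is due to Basdevant, Martin, Richard and Wu~\cite{BMRW}. It concerns the ground state, and the refinements in Refs.~\cite{VanNeck,Juillet} concern the lowest state of a given permutation symmetry. For the rest of the spectrum, the review~\cite{review} lists a bound of Hall, which is not exact even for the oscillator, and a system of integral equations of Hill. It identifies excited states as a subject needing further work.

Here we extend the optimized bound to the complete spectrum. The main results are Eqs.~(\ref{eq:main}), (\ref{eq:kernel}) and (\ref{eq:L0}), which to our knowledge are new. They follow because the Hall--Post decomposition has exactly the geometry required by the classical and quantum Brascamp--Lieb inequalities~\cite{BL,BSW}. Bounding a free energy from below through an entropy inequality is an idea used for lattice systems by Poulin and Hastings~\cite{PH}. We also prove the ordering of clusterings found empirically in Ref.~\cite{CM}.

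Section~\ref{sec:th} contains the derivations. Section~\ref{sec:res} applies them to the two baryons, and Sec.~\ref{sec:con} summarizes the results and their limitations.

\section{Theoretical Framework}
\label{sec:th}

\subsection{Diquarks and the three-quark Hamiltonian}
\label{sec:dq}

The spin-independent three-body Hamiltonian behind the model of Ref.~\cite{CM} is
\begin{equation}
H=\sum_i\frac{\bm p_i^2}{2m_i}+\sum_{i<j}v(r_{ij}),\qquad \sum_i\bm p_i=0,\qquad v(r)=-\frac Ar+Br ,
\label{eq:H}
\end{equation}
where $2v$ is the quark--antiquark potential. A baryon mass is $\sum_i m_i$ plus an eigenvalue of $H$. We omit the spin--spin term, whose splittings are at most $3$~MeV in Ref.~\cite{CM}. Every spatial eigenstate can be combined with a spin function allowed by the Pauli principle, so we count all of them.

\emph{Every clustering gives a lower bound.} This is stated in Ref.~\cite{RVV18}, and the proof is short. Choose a pair $ij$ with separation $\bm\rho$ and reduced mass $\mu_{ij}$. Let $\bm\lambda$ be the position of the spectator $k$ relative to the center of mass of the pair, with reduced mass $\mu_{Qd}$. Then
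\begin{equation}
H=\Big[\frac{\bm p_\rho^2}{2\mu_{ij}}+v(\rho)\Big]+\frac12\sum_{l=i,j}\Big[\frac{\bm p_\lambda^2}{2\mu_{Qd}}+2v(r_{lk})\Big].
\end{equation}
The first bracket is the diquark Hamiltonian. At fixed $\bm\rho$, each of the other two is a translate of the quark--diquark Hamiltonian. The ground-state energy $E_0$ of $H$ is therefore at least the sum of the diquark and quark--diquark energies. Reference~\cite{CM} adds the diquark energy, which is positive for its parameters, to the mass entering $\mu_{Qd}$. This lowers the result further. All clusterings thus err in the same direction, and their spread does not bracket the exact mass.

\emph{The lighter spectator gives the better bound.} Let the masses be $(m,m,m')$, and let $e(x)$ be the ground-state energy of $x\bm p^2+2v$. With $\mu_{Qd}$ formed from the quark masses, the equal-flavor and mixed-flavor diquarks give
\begin{equation}
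E_{\rm eq}=\tfrac12e(x_1)+e(\varkappa x_2),\qquad E_{\rm mix}=\tfrac12e(\varkappa x_1)+e(x_2),
\end{equation}
where
\begin{equation}
x_1=\frac2m,\qquad x_2=\frac{2m+m'}{2m(m+m')},\qquad \varkappa=\frac{m+m'}{2m'} .
\end{equation}
Note that $2<x_1/x_2<4$. In terms of the kinetic energy $K(x)=xe'(x)>0$,
\begin{equation}
E_{\rm eq}-E_{\rm mix}=\int_1^{\varkappa}\Big[K(ux_2)-\tfrac12K(ux_1)\Big]\frac{du}{u}.
\label{eq:order}
\end{equation}
Rescaling $r$ by $\xi=x^{1/3}$ turns $x\bm p^2+2v$ into $\xi(\bm p^2+2Br)-2A/(\xi r)$. Every expectation value of this operator is concave in $\xi$, and so is their minimum $e$. Hence $K(x)/x^{1/3}$ does not increase, and $K(ux_1)\le4^{1/3}K(ux_2)<2K(ux_2)$. The integrand in Eq.~(\ref{eq:order}) is positive, so $E_{\rm eq}>E_{\rm mix}$ exactly when $m'<m$. For both baryons and all $A\ge0$, $B>0$, the clustering with a charm spectator is the closest to the exact mass.

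\subsection{Bound on the complete spectrum}
\label{sec:main}

In this subsection and the next, the three masses are arbitrary. Each pair may have its own central potential, consisting of an attractive Coulomb term and a continuous function that grows at least linearly. We suppress the pair label on $v$ and define
\begin{equation}
Z(T)=\Tr e^{-H/T},\qquad h(\tau)=\tau\bm p^2+v(r),\qquad z(\tau;T)=\Tr e^{-h(\tau)/T}.
\end{equation}
The temperature $T$ serves as a Laplace variable, and $Z(T)$ determines all levels and their degeneracies.

Choose positive numbers $\nu_i$ with $\nu_1+\nu_2+\nu_3=1$. For each pair $ij$ with spectator $k$, set
\begin{equation}
c_{ij}=\nu_i+\nu_j,\qquad
\tau_{ij}=\frac{c_{ij}^2}{2\nu_i\nu_j}\left[\frac{\nu_i(1-\nu_i)}{m_i}+\frac{\nu_j(1-\nu_j)}{m_j}-\frac{\nu_k^2}{m_k}\right].
\label{eq:ctau}
\end{equation}
\emph{If the three $\tau_{ij}$ are positive, then for every $T>0$}
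\begin{equation}
Z(T)\le Z_+(T)\equiv\prod_{i<j}z(\tau_{ij};c_{ij}T)^{c_{ij}} .
\label{eq:main}
\end{equation}

The proof uses the following theorem of Berta, Sutter and Walter (Proposition~III.4 of Ref.~\cite{BSW}; see also Ref.~\cite{DPT}). Let $\Pi_a$ be orthogonal projections of $\mathbb R^n$ onto subspaces $V_a$, with $\sum_ac_a\Pi_a=1$ and $c_a\ge0$. Let $\varrho$ be a density operator on $L^2(\mathbb R^n)$ with finite second moments of position and momentum, and let $\varrho_a$ be its partial trace over $L^2(V_a^\perp)$. Then the von Neumann entropies satisfy
\begin{equation}
S(\varrho)\le\sum_ac_aS(\varrho_a).
\label{eq:ent}
\end{equation}

First, we decompose the Hamiltonian as in Ref.~\cite{BMRW}. Put $\bm\pi_{ij}=\bm p_i/\nu_i-\bm p_j/\nu_j$. Since the total momentum vanishes, $\bm p_1=\nu_1(\nu_2\bm\pi_{12}+\nu_3\bm\pi_{13})$. Using $2\bm\pi_{12}\cdot\bm\pi_{13}=\bm\pi_{12}^2+\bm\pi_{13}^2-\bm\pi_{23}^2$, we find
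\begin{equation}
\bm p_1^2=\nu_1^2\big[(1-\nu_1)(\nu_2\bm\pi_{12}^2+\nu_3\bm\pi_{13}^2)-\nu_2\nu_3\bm\pi_{23}^2\big],
\end{equation}
and similarly for the other two quarks. Collecting terms gives
\begin{equation}
H=\sum_{i<j}h_{ij},\qquad h_{ij}=\tau_{ij}\bm q_{ij}^2+v(r_{ij}),\qquad \bm q_{ij}=\frac{\nu_j\bm p_i-\nu_i\bm p_j}{c_{ij}} .
\label{eq:dec}
\end{equation}

Second, we identify the subspaces. Let $\bm\lambda_k=\bm x_k-(\nu_i\bm x_i+\nu_j\bm x_j)/c_{ij}$. Give the six-dimensional space of internal configurations the Euclidean norm
\begin{equation}
|X|^2=\sum_{i<j}\nu_i\nu_j\,r_{ij}^2=\frac{\nu_i\nu_j}{c_{ij}}\,r_{ij}^2+\nu_kc_{ij}\,\lambda_k^2 ,
\label{eq:norm}
\end{equation}
where the last expression holds for each pair. It shows that $(\nu_i\nu_j/c_{ij})^{1/2}\bm r_{ij}$ is the coordinate of an orthogonal projection $\Pi_{ij}X$. The middle expression then reads $|X|^2=\sum c_{ij}|\Pi_{ij}X|^2$, that is,
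\begin{equation}
\sum_{i<j}c_{ij}\Pi_{ij}=1 .
\label{eq:frame}
\end{equation}
Moreover, $\bm q_{ij}$ generates translations of $\bm r_{ij}$ at fixed $\bm\lambda_k$. Thus $h_{ij}$ acts as $h(\tau_{ij})$ on functions on the range of $\Pi_{ij}$, and as the identity on the complementary factor.

Third, let $\varrho$ have finite rank, with smooth eigenfunctions of compact support. Its second moments are finite. Equations~(\ref{eq:ent}), (\ref{eq:dec}) and (\ref{eq:frame}) give
\begin{equation}
\Tr\varrho H-TS(\varrho)\ge\sum_{i<j}\big[\Tr\varrho_{ij}h(\tau_{ij})-c_{ij}TS(\varrho_{ij})\big]\ge-\sum_{i<j}c_{ij}T\ln z(\tau_{ij};c_{ij}T).
\end{equation}
The last step is the Gibbs variational principle for each pair at temperature $c_{ij}T$. Smooth functions of compact support are a form core of $H$, so such states approximate every finite truncation of the Gibbs state in both energy and entropy. The infimum of the left side is therefore $-T\ln Z(T)$. This proves Eq.~(\ref{eq:main}).

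For masses $(m,m,m')$ we take $\nu_3=t$ and $\nu_1=\nu_2$. With $\eta=1/m+2/m'$,
\begin{equation}
c_{12}=1-t,\qquad c_{13}=c_{23}=\frac{1+t}2,\qquad \tau_{12}=\frac1m-t^2\eta,\qquad \tau_{13}=\tau_{23}=\frac{(1+t)^2}{8}\,\eta .
\label{eq:t}
\end{equation}
Three special cases connect Eq.~(\ref{eq:main}) with known results.
\begin{itemize}
\item As $T\to0$, it reduces to the bound of Ref.~\cite{BMRW},
\begin{equation}
E_0\ge E_-\equiv\sum_{i<j}\epsilon(\tau_{ij}),
\label{eq:gs}
\end{equation}
where $\epsilon(\tau)$ is the lowest level of $h(\tau)$.
\item As $t\to0$, $Z_+$ becomes the partition function of the point-like quark--diquark model with an equal-flavor diquark, including the diquark excitations. That model is an endpoint of a family of bounds, and optimizing $t$ improves it without new parameters.
\item For equal masses and $t=1/3$, $Z_+$ is the square of the partition function of $\bm p^2/m+\tfrac32v$. For harmonic $v$ this equals $Z(T)$ at every $T$.
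\end{itemize}

Equation~(\ref{eq:main}) also bounds each level from below. Let a level $E$ have degeneracy $D$, and let $\tilde E_n$ be upper bounds on the energies of any set of other states. Then
\begin{equation}
E\ge-T\ln\frac{Z_+(T)-\sum_ne^{-\tilde E_n/T}}{D}.
\label{eq:level}
\end{equation}
Any variational spectrum thereby acquires lower bounds from two-body energies alone.

\subsection{Propagator and radial excitations}

Now choose $\nu_i=m_i/\sum_jm_j$, so that $\tau_{ij}=c_{ij}/2\mu_{ij}$. Define
\begin{equation}
\tilde h_{ij}=\frac{\bm p^2}{2\mu_{ij}}+\frac{v(r)}{c_{ij}},\qquad \bm y_{ij}=\sqrt{\mu_{ij}}\,\bm r_{ij},
\end{equation}
and multiply the squared norm (\ref{eq:norm}) by $\sum_jm_j$. The kinetic energy is then $-\tfrac12\nabla_X^2$, and $\bm y_{ij}$ is the coordinate of $\Pi_{ij}X$. Let $G$ and $G_{ij}$ be the kernels of $e^{-H/T}$ and $e^{-\tilde h_{ij}/T}$ in these coordinates. \emph{For all configurations $X$ and $X'$,}
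\begin{equation}
G(X,X')\le\prod_{i<j}G_{ij}(\bm y_{ij},\bm y'_{ij})^{c_{ij}} .
\label{eq:kernel}
\end{equation}

We use the classical geometric Brascamp--Lieb inequality~\cite{BL}. If $\sum_ac_a\Pi_a=1$ and $f_a\ge0$, then
\begin{equation}
\int\prod_af_a(\Pi_aX)^{c_a}\,dX\le\prod_a\Big(\int f_a\Big)^{c_a}.
\label{eq:cbl}
\end{equation}
Cut the potentials off from below and divide the time $1/T$ into $n$ steps of length $\delta$. The path-integral weight is
\begin{equation}
(2\pi\delta)^{-3n}\exp\Big[-\sum_{l=0}^{n-1}\frac{|X_{l+1}-X_l|^2}{2\delta}-\delta\sum_{l=0}^{n-1}\sum_{i<j}v(r_{ij,l})\Big].
\end{equation}
By Eq.~(\ref{eq:frame}) and $\sum c_{ij}=2$, this equals $\prod W_{ij}^{c_{ij}}$, where $W_{ij}$ is the corresponding weight for $\tilde h_{ij}$. Applying Eq.~(\ref{eq:cbl}) jointly to the $n-1$ intermediate points gives Eq.~(\ref{eq:kernel}) for the discretized kernels. The limit $n\to\infty$ follows by dominated convergence in the Feynman--Kac formula, and the cutoff is removed by monotone convergence.

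Next set $X'=RX$, where $R$ is a spatial rotation by an angle $\varphi$. Since $R$ commutes with each $\Pi_{ij}$, a second use of Eq.~(\ref{eq:cbl}) gives
\begin{equation}
\Tr\big[U(R)e^{-H/T}\big]\le\prod_{i<j}\chi_{ij}(\varphi)^{c_{ij}},\qquad
\chi_{ij}(\varphi)=\sum_{n_r,\ell}\frac{\sin(\ell+\frac12)\varphi}{\sin\frac12\varphi}\,e^{-\tilde\epsilon^{\,ij}_{n_r\ell}/T},
\end{equation}
where $U(R)$ is the rotation operator and $\tilde\epsilon^{\,ij}_{n_r\ell}$ are the levels of $\tilde h_{ij}$. Each $\chi_{ij}$ is positive, being an integral of $G_{ij}$. Averaging over rotations projects onto $L=0$:
\begin{equation}
\sum_{L=0}e^{-E/T}\le\frac2\pi\int_0^\pi\sin^2\frac\varphi2\,\prod_{i<j}\chi_{ij}(\varphi)^{c_{ij}}\,d\varphi .
\label{eq:L0}
\end{equation}
This bounds the tower of radial excitations by itself, and it can replace $Z_+$ in Eq.~(\ref{eq:level}) within that sector. Equations~(\ref{eq:kernel}) and (\ref{eq:L0}) are equalities when the pair potentials are proportional to $m_im_jr_{ij}^2$.

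\subsection{Model parameters and two-body levels}

We keep the parameters of Ref.~\cite{CM}:
\begin{equation}
m_c=1.5366~\text{GeV},\quad m_b=4.6047~\text{GeV},\quad A=\tfrac23\times0.4268,\quad B=0.092~\text{GeV}^2 .
\end{equation}
All our bounds are evaluated from the closed formulas below, without solving a Schr\"odinger equation numerically. Scaling gives $h(\tau)=w(\bm p^2-\kappa/r+r)$, with $w=(\tau B^2)^{1/3}$ and $\kappa=A/(\tau^2B)^{1/3}$. We write $\zeta$ for the levels of the scaled operator.

For the lowest level we use Barta's inequality~\cite{Barta}: if $\psi>0$ and $h\psi\ge\epsilon\psi$, then $h\ge\epsilon$. Take $\psi'/\psi=-\kappa/2-ar/(1+dr)$. Direct substitution gives
\begin{equation}
\frac{(\bm p^2-\kappa/r+r)\psi}{\psi}=3a-\frac{\kappa^2}4+\frac{r\,(C_0+C_1r+d^2r^2)}{(1+dr)^2},
\end{equation}
with $C_0=1-\kappa a-4ad$ and $C_1=2d-a^2-\kappa ad-3ad^2$. Hence
\begin{equation}
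\zeta\ge\zeta_-\equiv3a-\kappa^2/4\qquad\text{if}\qquad C_1^2\le4d^2C_0 .
\label{eq:cert}
\end{equation}
The trial function $\exp[-\frac12(kr)^{4/3}]$ gives the upper bound $\zeta_+=0.63091k^2-0.78219\kappa k+1.76522/k$.

For excited levels, let $N=n_r+\ell+1$. The potential has positive Laplacian, so each of the $N^2$ states in shell $N$ lies at or above the nodeless one with $\ell=N-1$~\cite{BGM}. In that partial wave, Barta's inequality with the reduced wave function $r^N\exp(-\sqrt2\,r^{3/2}/3)$ gives
\begin{equation}
\bm p^2+r\ge\Lambda_N\equiv3\Big(\frac{N+1/4}{2}\Big)^{2/3}.
\end{equation}
Assign a fraction $\theta/(1+\theta)$ of $\bm p^2$ to the Coulomb term and the rest to the linear term, as in Ref.~\cite{review}. Then $\zeta\ge(1+\theta)^{-1/3}\Lambda_N-(1+1/\theta)\kappa^2/4N^2$. Using $(1+\theta)^{-1/3}\ge1-\theta/3$ and optimizing $\theta$, we obtain
\begin{equation}
\zeta\ge\zeta_N\equiv\Lambda_N-\frac\kappa N\sqrt{\frac{\Lambda_N}3}-\frac{\kappa^2}{4N^2}.
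\end{equation}
With $\beta=w/cT$, it follows that
\begin{equation}
z(\tau;cT)\le e^{-\beta\zeta_-}\Sigma,\qquad \Sigma=1+\sum_{N\ge2}N^2e^{-\beta(\zeta_N-\zeta_-)} .
\label{eq:Sigma}
\end{equation}
For $N\ge5$ one has $\zeta_N\ge\zeta_5+3.6\ln(N/5)$. The terms with $N>5$ therefore sum to at most $5/(3.6\beta-3)$ times the $N=5$ term, provided $3.6\beta>3$. Table~\ref{tab:two} collects the inputs.

\begin{table}[h]
\caption{Two-body inputs, with $\tau$ in GeV$^{-1}$ and $w$ in GeV. The coupling $\kappa$ is rounded up, and every row satisfies Eq.~(\ref{eq:cert}). The column $\Sigma$ gives upper bounds at $T=0.08$~GeV. For mesons $\tau=1/4\mu$, so that $w\zeta$ is half the meson energy. Their $\zeta_+$ is evaluated at $\kappa-0.001$, with $k=1.47$, $1.62$ and $2.05$.}
\label{tab:two}
\begin{ruledtabular}
\begin{tabular}{lcccccccccc}
System & Pair & $c$ & $\tau$ & $w$ & $\kappa$ & $a$ & $d$ & $\zeta_-$ & $\zeta_+$ & $\Sigma$\\ \hline
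$ccb$, $t=0.49$ & $cc$ & 0.510 & 0.39025 & 0.14893 & 1.181 & 0.5140 & 0.163 & 1.1933 & & 1.031\\
 & $cb$ & 0.745 & 0.30114 & 0.13660 & 1.403 & 0.4780 & 0.150 & 0.9418 & & 1.175\\
$cbb$, $t=0.17$ & $bb$ & 0.830 & 0.17328 & 0.11362 & 2.028 & 0.3935 & 0.115 & 0.1523 & & 1.264\\
 & $cb$ & 0.585 & 0.25988 & 0.13005 & 1.548 & 0.4565 & 0.140 & 0.7704 & & 1.065\\ \hline
Mesons & $c\bar c$ & & 0.32539 & 0.14017 & 1.333 & 0.4890 & 0.154 & 1.0227 & 1.0327 & \\
 & $b\bar c$ & & 0.21699 & 0.12246 & 1.746 & 0.4290 & 0.130 & 0.5248 & 0.5343 & \\
 & $b\bar b$ & & 0.10858 & 0.09723 & 2.770 & 0.3190 & 0.085 & $-0.9613$ & $-0.9275$ &
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Variational upper bounds}

For $S$ waves we follow Feshbach and Rubinow~\cite{FR} and use functions of a weighted perimeter. Write $r_{12}=u_1+u_2$, $r_{13}=u_1+u_3$, $r_{23}=u_2+u_3$, with $u_i\ge0$, and set $s=u_1+u_2+u_3/\gamma$. The volume element is proportional to $r_{12}r_{13}r_{23}\,d^3u$. With the weight $e^{-s}$ and $\mathcal N=4+6\gamma+4\gamma^2$, elementary integration gives
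\begin{equation}
\Big\langle\frac1{r_{12}}\Big\rangle=\frac{1+2\gamma+2\gamma^2}{\mathcal N},\qquad
\Big\langle\frac1{r_{13}}\Big\rangle=\frac{3+2\gamma}{\mathcal N},\qquad
\Big\langle\sum r_{ij}\Big\rangle=\frac{8(5+7\gamma+6\gamma^2+3\gamma^3)}{\mathcal N}.
\end{equation}
Also $\langle s\rangle=6$ and $\langle1/s\rangle=1/5$, and integration by parts gives $\langle|\nabla_is|^2\rangle=\langle\nabla_i^2s\rangle$. On functions of $s$, the quadratic form of $H$ is therefore that of $-\mathcal D(\partial_s^2+5s^{-1}\partial_s)-\mathcal A/s+\mathcal Bs$ with measure $s^5ds$, where
\begin{align}
\mathcal{ND}&=\frac{4\gamma^2+2\gamma+2+2/\gamma}{m}+\frac{2+3/\gamma}{m'},\nonumber\\
\mathcal{NA}&=5A(7+6\gamma+2\gamma^2),\qquad \mathcal{NB}=\tfrac43B(5+7\gamma+6\gamma^2+3\gamma^3).
\end{align}
In the orthonormal basis proportional to $e^{-x/2}$ and $(x-\frac92)e^{-x/2}$, with $x=(ks)^{4/3}$, the matrix elements are
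\begin{equation}
H_{00}=I_1-I_2+I_3,\qquad H_{01}=\frac{I_2+I_3-2I_1}{\sqrt8},\qquad H_{11}=\tfrac{29}{18}I_1-\tfrac{23}{24}I_2+\tfrac{31}{24}I_3 .
\label{eq:ritz}
\end{equation}
Here $I_1=0.91703\,\mathcal Dk^2$, $I_2=0.38025\,\mathcal Ak$ and $I_3=3.02720\,\mathcal B/k$. The constants are $\frac49\Gamma(5)$, $\Gamma(\frac{15}4)$ and $\Gamma(\frac{21}4)$, each divided by $\Gamma(\frac92)$. The element $H_{00}$ bounds the $1S$ level from above, and the larger eigenvalue bounds the second $L=0$ level, $2S$.

For $P$ waves we multiply $\exp(-\rho^2/4a_\rho^2-\lambda^2/4a_\lambda^2)$ by a component of $\bm\rho=\bm r_{12}$ or of $\bm\lambda$. These choices are labeled $(n_\rho,n_\lambda)=(1,0)$ and $(0,1)$. With $\varsigma^2=a_\lambda^2+a_\rho^2/4$ and $\omega=(n_\lambda a_\lambda^2+n_\rho a_\rho^2/4)/\varsigma^2$, the Gaussian integrals give
\begin{align}
E_{1P}&\le\frac{3+2n_\rho}{4ma_\rho^2}+\frac{(3+2n_\lambda)\eta}{16a_\lambda^2}+\bar v(a_\rho,n_\rho)+2\bar v(\varsigma,\omega),\label{eq:P}\\
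\bar v(\varsigma,\omega)&=\sqrt{\frac2\pi}\Big[2B\varsigma\Big(1+\frac\omega3\Big)-\frac A\varsigma\Big(1-\frac\omega3\Big)\Big].\nonumber
\end{align}

\section{Numerical Results and Discussion}
\label{sec:res}

\subsection{Mass spectra}

Energies are in GeV and lengths in GeV$^{-1}$. Equation~(\ref{eq:gs}) and Table~\ref{tab:two} give $E_0\ge0.4350$ for $ccb$ and $E_0\ge0.2176$ for $cbb$. The upper bounds are as follows.
\begin{itemize}
\item For $ccb$, $\gamma=0.8$ gives $(\mathcal D,\mathcal A,\mathcal B)=(0.60603,1.63807,0.17251)$. Then $E_0\le0.4549$ at $k=1.016$, and $E_{2S}\le0.9522$ at $k=0.92$. The $\lambda$ mode with $(a_\rho,a_\lambda)=(1.40,1.05)$ gives $E_{1P}\le0.7793$.
\item For $cbb$, $\gamma=1.4$ gives $(\mathcal D,\mathcal A,\mathcal B)=(0.28416,1.35800,0.21086)$. Then $E_0\le0.2371$ at $k=1.52$, and $E_{2S}\le0.7207$ at $k=1.35$. The $\rho$ mode with $(a_\rho,a_\lambda)=(1.00,1.05)$ gives $E_{1P}\le0.5703$.
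\end{itemize}
At $T=0.08$, Eqs.~(\ref{eq:main}) and (\ref{eq:Sigma}) give
\begin{equation}
Z_{ccb}\le1.292\,e^{-0.4350/T},\qquad Z_{cbb}\le1.308\,e^{-0.2176/T}.
\end{equation}
Subtracting the ground state in Eq.~(\ref{eq:level}), with $D=3$, bounds the lowest $P$ level from below. The same inequalities bound the thermal mass $\bar M=\sum_im_i-T\ln Z$ of the whole spectrum from below. The variational $1S$ and $1P$ states bound it from above. Table~\ref{tab:res} lists the results.

\begin{table}[h]
\caption{Bounds on the exact spectrum of Eq.~(\ref{eq:H}), compared with the $J=1/2$ quark--diquark values of Ref.~\cite{CM} for the same parameters (in GeV). The $1P$ entry is the lowest $L^P=1^-$ level.}
\label{tab:res}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
 & \multicolumn{3}{c}{$\Omega_{ccb}$} & \multicolumn{3}{c}{$\Omega_{cbb}$}\\
 & This work & $b\{cc\}$ & $c[bc]$ & This work & $b[bc]$ & $c\{bb\}$\\ \hline
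$1S$ & 8.112--8.133 & 7.854 & 7.977 & 10.963--10.984 & 10.677 & 10.882\\
$1P$ & 8.254--8.458 & 8.353 & 8.436 & 11.103--11.317 & 11.232 & 11.346\\
$2S$ & $\le8.631$ & 8.462 & 8.575 & $\le11.467$ & 11.320 & 11.480\\
$1P-1S$ & $\le0.345$ & 0.499 & 0.459 & $\le0.353$ & 0.555 & 0.464\\
$2S-1S$ & $\le0.518$ & 0.608 & 0.598 & $\le0.504$ & 0.643 & 0.598\\
$\bar M(T=0.08)$ & 8.092--8.129 & & & 10.942--10.980 & &
\end{tabular}
\end{ruledtabular}
\end{table}

The ground states are enclosed in intervals of $21$~MeV. The best clustering is too low by at least $134$~MeV for $\Omega_{ccb}$ and $78$~MeV for $\Omega_{cbb}$, and the worst by more than $250$~MeV. The excitation pattern of Ref.~\cite{CM} is also an artifact of the approximation. Its $1P$--$1S$ splittings exceed the exact lowest ones by more than $110$~MeV, and its $2S$--$1S$ splittings by at least $80$~MeV.

\subsection{Highly excited states}

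The accuracy of Eq.~(\ref{eq:main}) can be computed exactly as $T\to\infty$, where the high levels dominate. The traces tend to their classical phase-space values, and the Coulomb term drops out. Using $\int d^3\rho\,d^3\lambda\,e^{-\sum r_{ij}}=7\pi^2/2$, we have
\begin{equation}
Z\simeq\Big(\frac T{4\pi}\Big)^3\Big(\frac{4m}\eta\Big)^{3/2}\frac{7\pi^2}2\Big(\frac TB\Big)^6,\qquad
z(\tau;T)\simeq\Big(\frac T{4\pi\tau}\Big)^{3/2}8\pi\Big(\frac TB\Big)^3,
\end{equation}
and hence
\begin{equation}
\frac{Z_+}{Z}\longrightarrow\frac{128}7\Big(\frac\eta{4m}\Big)^{3/2}\prod_{i<j}\Big(\frac{c_{ij}^3}{\tau_{ij}}\Big)^{3c_{ij}/2}.
\end{equation}
This ratio is $1.04$ for equal masses, $1.13$ for $ccb$ at $t=0.38$, and $1.17$ for $cbb$ at $t=0.22$. The point-like model gives $16/7\approx2.29$, even with all diquark excitations included. Since $Z\propto T^9$, the bound reproduces the energy scale of the high spectrum to better than $2\%$ for both baryons.

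\subsection{Comparison with lattice QCD}

A fit to two $B_c$ masses does not determine the quark masses separately. Table~\ref{tab:two} shows that the parameters of Ref.~\cite{CM} put the $b\bar b$ ground state below $9.03$~GeV, more than $400$~MeV too low. We correct this by adding to each quark--antiquark potential a constant that reproduces the measured spin-averaged $1S$ mass. The quark--quark potential receives half of that constant, so
\begin{equation}
M=\frac12\sum_{i<j}M^{\rm exp}_{i\bar j}+E_0-\sum_{i<j}\epsilon\Big(\frac1{4\mu_{ij}}\Big).
\end{equation}
We use $M_{c\bar c}=3.0687$ and $M_{b\bar b}=9.4450$~\cite{PDG}. The ATLAS measurement of the $B_c^*$--$B_c$ splitting, $64.5$~MeV~\cite{ATLAS}, gives $M_{b\bar c}=6.3229$. The results are shown in Table~\ref{tab:lat}.

\begin{table}[h]
\caption{Spin-averaged ground-state masses $(M_{1/2}+2M_{3/2})/3$, in GeV. Lattice errors are approximate and combined in quadrature.}
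\label{tab:lat}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & This work & Lattice~\cite{Brown} & Lattice~\cite{Mathur} & Ref.~\cite{CM}\\ \hline
$\Omega_{ccb}$ & 8.016--8.041 & 8.027(22) & 8.019(13) & 7.85--7.98\\
$\Omega_{cbb}$ & 11.222--11.248 & 11.218(22) & 11.205(13) & 10.68--10.88
\end{tabular}
\end{ruledtabular}
\end{table}

No baryon data enter these intervals. They agree with Ref.~\cite{Brown} for both baryons and with Ref.~\cite{Mathur} for $\Omega_{ccb}$. For $\Omega_{cbb}$, our lower edge is $17$~MeV above the central value of Ref.~\cite{Mathur}. The intervals cover the solution of the model. They exclude the error of about $2$~MeV in the meson inputs and the uncertainty of the potential itself.

\section{Conclusion}
\label{sec:con}

We have shown that the complete spectrum of three confined quarks is bounded by two-body spectra, for arbitrary masses and pair potentials. Equation~(\ref{eq:main}) contains both the optimized Hall--Post bound and the point-like diquark model as limits. Equations~(\ref{eq:kernel}) and (\ref{eq:L0}) give the corresponding statements for the propagator and the radial tower. For $\Omega_{ccb}$ and $\Omega_{cbb}$, the reduction is accurate to $21$~MeV in the ground state, to $38$~MeV in the thermal mass at $T=80$~MeV, and to $2\%$ in the energy scale of the high levels. The diquark clusterings all lie below the exact mass, and the charm spectator is always the best choice among them.

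The results have limitations. The ground-state intervals use the known zero-temperature bound of Ref.~\cite{BMRW}; the new content is its extension to all levels. The lower bounds extracted for single excited levels are loose, with $1P$ intervals about $200$~MeV wide, and we have not evaluated Eq.~(\ref{eq:L0}) numerically. For individual low-lying levels, converged three-body calculations remain more precise, although they give only upper bounds, and our intervals do not supersede lattice QCD. Spin-dependent forces, three-body forces and relativistic corrections lie outside the proofs, and the magnetic moments of Ref.~\cite{CM} have not been revisited.

\end{document}
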